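# An explicit Noether–Lefschetz theorem independent of the ambient variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Green and Voisin, the Noether–Lefschetz components of surfaces of degree $d$ in $\mathbb P^3$ have codimension at least $d-3$. We consider hypersurfaces of degree $d$ in an arbitrary projective orbifold of dimension $2k+1$. We prove that the codimension is at least $\binom{d+k}{k}-(k+1)^2$ once $d$ exceeds an explicit number depending on $k$ alone. Equality occurs only in projective space, and the components whose codimension is close to the bound come from $k$-planes. For simplicial toric varieties we obtain the same bound under the sole hypothesis that the hypersurface has degree at least $d$ on the invariant curves.

## 1. Introduction

A very general surface of degree $d\ge4$ in $\mathbb P^3$ has Picard number 1. Green [G1, G2] and Voisin [V1] showed that every component of the locus where this fails has codimension at least $d-3$, and that for $d\geq5$ only the surfaces containing a line attain the bound. One would like such a statement in any ambient variety $Y$ of dimension $2k+1$, for the loci where the hypersurface has a Hodge class that does not come from $Y$.

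The known extensions depend on the geometry of $Y$. For smooth threefolds, the estimates of Lopez and Maclean [LoM] involve Castelnuovo–Mumford regularity. For simplicial toric threefolds, Bruzzo and Grassi [BG] found a lower bound, later sharpened by Lanza and Martino [LaM]. They assume that the polarization is 0-regular and that certain multiplication maps are surjective, and they leave open whether the largest components must come from lines. Bruzzo and Montoya proved a bound linear in the degree for toric varieties of higher dimension under similar hypotheses [BM1]. They also gave an asymptotic description, which is conditional when the Picard number exceeds 1 [BM2]. The components through the Fermat hypersurface are studied in [Vi].

The strongest general result is Otwinowska's [O1, O2]. For smooth $Y$, a class whose locus in $|\mathcal O_Y(d)|$ has codimension at most $b\,d^k/k!$ is algebraic modulo ambient classes, provided that $d\ge Cb^a$. Here $C$ is an unspecified constant depending on $(Y,\mathcal O_Y(1))$, and $a=2^{h^0(\mathcal O_Y(1))-1}$.

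We remove the dependence on $Y$. Call a $k$-dimensional subvariety a *$k$-plane* if it has degree 1 with respect to a given ample class $\eta$. For $k=1$ these are the lines of [BG].

**Theorem 5.2.** *Let $Y$ be a projective orbifold of dimension $n=2k+1\geq 3$, and $\eta$ an ample, globally generated Cartier class with $n\eta$ very ample. Let $\beta$ be a Cartier class such that $\beta-d\eta$ is globally generated for some $d\ge 4^{k+2}(k+2)^5$. Then every Noether–Lefschetz component $Z$ of $|\beta|$ satisfies*
$$\operatorname{codim}Z\ \ge\ \binom{d+k}{k}-(k+1)^2 .$$
*Equality is possible only if $(Y,\beta)=(\mathbb P^n,\mathcal O(d))$. If $\operatorname{codim}Z\le\frac32\binom{d+k}{k}$, then on a general member of $Z$ the Hodge class is a linear combination of classes of $k$-planes and a class from $Y$.*

The hypothesis on $\eta$ holds for every very ample class, and for every ample Cartier class on a toric variety. In the toric case we can dispense with $\eta$ altogether, so that $\beta$ may even generate the Picard group. Let $\mu_m$ be the least $\beta$-degree of a torus-invariant subvariety of dimension $m$.

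**Theorem 5.3.** *For each $k\geq1$ there are effective constants $d_1$ and $C_1$ with the following property. Let $\mathbb P_\Sigma$ be a projective simplicial toric variety of dimension $2k+1$, and $\beta$ a Cartier class of degree at least $d\ge d_1$ on every invariant curve. Then every Noether–Lefschetz component $Z$ of $|\beta|$ satisfies:*

1. *$\operatorname{codim}Z\ge\binom{d+k}{k}-(k+1)^2$, with equality possible only for $(\mathbb P^{2k+1},\mathcal O(d))$;*
2. *$\operatorname{codim}Z\ge\mu_k/C_1$;*
3. *if $\operatorname{codim}Z<\mu_{k+1}/C_1$, the Hodge class is algebraic on a general member of $Z$.*

The thresholds are large, and we prove nothing in small degree.

We follow the plan of [O2]: a period is shown to vanish on a linear system, and monodromy then locates the class. The differentiation in Lemma 4.2 is Otwinowska's, and goes back to [V2]. Her dependence on $Y$ enters through Griffiths' description of the Hodge filtration, the Jacobian ideal, and asymptotic estimates for Hilbert functions. We use none of these. Instead we produce equations for the support of the class by imposing a bounded number of conditions of the form "$gm$ is tangent to $Z$". In the toric case the missing roots of $\beta$ are replaced by lattice polytopes attached to the vertices, and no Oda property is needed.

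Sections 2 and 3 collect the tools. Section 4 bounds the support of a Hodge class in terms of the codimension of its locus. Section 5 contains the proofs of the two theorems and some examples.

## 2. Preliminaries

We work over $\mathbb C$, and $n=2k+1\geq 3$. Cohomology has complex coefficients unless otherwise stated. The product of two vector spaces of functions means the span of the products.

### 2.1. Hypersurfaces in orbifolds

A projective orbifold $Y$ is an irreducible projective variety with quotient singularities. Its cohomology carries pure Hodge structures and satisfies Poincaré duality and the Lefschetz theorems [St]. Its singularities are rational, so Kodaira vanishing holds for its dualizing sheaf $K$.

Let $\dim Y=n$, let $\beta$ be a very ample Cartier class, and put $E=H^0(Y,\beta)$. The hypersurface $X_f=\{f=0\}$ is *quasi-smooth* if it is smooth in the local uniformizing charts. Such sections $f$ form a Zariski open set $\mathcal U\subset E$, over which the spaces $H^{2k}(X_f)$ form a variation of Hodge structure.

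A class is *ambient* if it is restricted from $Y$, and *vanishing* if it is orthogonal to all ambient classes. These two subspaces are complementary.

For a closed subset $V\subset Y$, we say that $\lambda\in H^{2k}(X_f)$ is *supported on $V$* if it is the sum of an ambient class and a class in the image of $H_{2k}(X_f\cap V)$. If $\dim V\le k$, this image is spanned by the classes of the $k$-dimensional components of $X_f\cap V$. In particular, a nonzero vanishing class cannot be supported in dimension less than $k$.

### 2.2. Periods

Let $\lambda$ be a flat vanishing class over a small ball in $\mathcal U$, and let $\tau$ be a fixed $n$-cycle representing the tube over it. For $\omega\in H^0(Y,K+p\beta)$ put
$$\varphi_p(f;\omega)=\int_\tau\frac{\omega}{f^p}=2\pi i\,\Big\langle\lambda,\operatorname{Res}\frac{\omega}{f^p}\Big\rangle .$$
The derivative in the direction $h\in E$ is
$$\partial_h\varphi_p(f;\omega)=-p\,\varphi_{p+1}(f;h\omega).\tag{1}$$
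The residue of $\omega/f^p$ is a vanishing class lying in $F^{n-p}H^{2k}(X_f)$. This inclusion requires no positivity of $\beta$, and it passes to orbifolds by taking invariants in the charts. Hence
$$\varphi_p(f;\cdot)=0\quad\text{for }p\le k,\quad\text{whenever }\lambda\in F^kH^{2k}(X_f).\tag{2}$$

### 2.3. Intersection cohomology

We use two known facts.

**(I1)** If $T^\circ$ is Zariski open in a projective variety $T$, the image of $IH^j(T)\to IH^j(T^\circ)$ is the lowest weight part $W_jIH^j(T^\circ)$ [Sa]. For orbifolds, $IH=H$.

**(I2)** Let $T\subset\mathbb P^r$ be irreducible of dimension $n$. As $H$ runs over a small enough dense Zariski open set of hyperplanes, the local system $IH^{n-1}(T\cap H)/IH^{n-1}(T)$ is irreducible or zero.

Indeed, the Radon transform of a simple perverse sheaf has at most one nonconstant simple constituent ([Br]; see also [Be, §1.6]). The local system $IH^{n-1}(T\cap H)$ is semisimple by the decomposition theorem. Its constant part is $IH^{n-1}(T)$ by the global invariant cycle theorem.

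### 2.4. Toric varieties

Let $Y=\mathbb P_\Sigma$ be projective and simplicial, with character lattice $M$, and let $P$ be the polytope of $\beta$. For $D\subset M_{\mathbb R}$ write $\mathbb C[D]$ for the span of the monomials $x^m$ with $m\in D\cap M$. Then [CLS]
$$H^0(p\beta)=\mathbb C[pP],\qquad H^0(K+p\beta)=\mathbb C[\operatorname{int}pP].$$
The degrees of $\beta$ on the invariant curves are the lattice lengths of the edges of $P$.

A vertex $v$ gives an affine chart $U_v$. If $u_1,\dots,u_n$ are the primitive edge vectors at $v$, the monomials $x^{u_i}$ define a finite surjection $\pi_v:U_v\to\mathbb A^n$.

We also need Khinchine's flatness theorem (see [KL]). There is an effective constant $w_n\ge1$ such that, for $m\le n$, every convex body in $\mathbb R^m$ of lattice width at least $w_n$ contains a lattice point.

## 3. Multiplication maps

**Lemma 3.1.** *Let $\eta$ be ample on the projective orbifold $Y$, and let $\ell_0,\dots,\ell_n\in H^0(\eta)$ have no common zero. If $t\geq1$ and $a>nt$, then*
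$$H^0(K+(a+t)\eta)=\sum_i\ell_i^t\,H^0(K+a\eta).$$

*Proof.* Twist the exact Koszul complex of the $\ell_i^t$ by $K+(a+t)\eta$. The claim follows if $H^j(K+(a-jt)\eta)=0$ for $1\le j\le n$, and this is Kodaira vanishing. ∎

**Lemma 3.2.** *Let $R$ be an $n$-dimensional lattice polytope, and let $b_0,\dots,b_n\in\mathbb C[R]$ be general. For every $n$-dimensional rational polytope $D$ and every integer $j\ge n$,*
$$\mathbb C[\operatorname{int}(D+(j+1)R)]=\sum_i b_i\,\mathbb C[\operatorname{int}(D+jR)].$$

*Proof.* The $b_i$ have no common zero on the toric variety of $R$. Pass to a smooth projective toric variety whose fan refines the normal fans of $D$ and $R$. There $D$ is a big and nef $\mathbb Q$-divisor and $R$ is a nef Cartier divisor.

For $j\ge0$, the sections of $K+\lceil D\rceil+jR$ are $\mathbb C[\operatorname{int}(D+jR)]$, and its higher cohomology is zero by Kawamata–Viehweg vanishing. Now use the Koszul complex of the $b_i$ as in Lemma 3.1. ∎

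The next lemma provides approximate roots of a polytope with long edges.

**Lemma 3.3.** *Let $Q$ be an $n$-dimensional lattice polytope with a vertex at $0$ and all edges of lattice length at least $d$. If $w_n/d\le\varepsilon<\theta$, then the convex hull $R$ of $\theta Q\cap M$ contains $(\theta-\varepsilon)Q$.*

*Proof.* It suffices to show that $\min_R\xi\le(\theta-\varepsilon)\min_Q\xi$ for every linear form $\xi$. This is clear if $\min_Q\xi=0$. Otherwise choose a path of edges from $0$ to a vertex $q$ minimizing $\xi$, along which $\xi$ decreases. Let $\Gamma$ be the convex hull of the path and $N$ its linear span. Then $\xi\le0$ on $\Gamma$.

A nonzero integral linear form on $N\cap M$ is nonconstant on some edge of the path. So $\Gamma$ has lattice width at least $d$ in $N$. By the flatness theorem, the body $(\theta-\varepsilon)q+\varepsilon\Gamma\subset N\cap\theta Q$ contains a lattice point. At that point $\xi\le(\theta-\varepsilon)\xi(q)$. ∎

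## 4. Noether–Lefschetz loci

**Definition 4.1.** Let $\lambda\ne0$ be a flat rational vanishing class over a small ball in $\mathcal U$. A *Noether–Lefschetz component* $Z$ is an irreducible component of the analytic set where $\lambda\in F^kH^{2k}(X_f)$, with its reduced structure.

We fix such a pair $(\lambda,Z)$. We write $c$ for the codimension of $Z$ in $E$, and $T_f\subset E$ for the tangent space at a smooth point $f$. "General" means belonging to a dense open subset of $Z$.

### 4.1. Two preliminary lemmas

Trivialize the line bundles involved at the generic point of $Y$, so that their sections become rational functions. Let $\mathcal R$ be a commutative $\mathbb C(Y)$-algebra with a $\mathbb C(Y)$-linear map $\operatorname{tr}:\mathcal R\to\mathbb C(Y)$ such that $\operatorname{tr}1=1$. Let $A,B,\Pi\subset\mathcal R$ be finite-dimensional complex subspaces such that
$$\operatorname{tr}\big(A^{2j}B^j\Pi\big)\subset H^0(K+(k+j)\beta)\qquad(j\ge0).\tag{3}$$
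Put
$$I_f=\{g\in A:\ gAB\Pi\subset T_f\,\Pi\}.$$

**Lemma 4.2.** *Let $f\in Z$ be general and let $W\subset E\cap I_f^2B$ be a subspace. Let $\omega\in H^0(K+\beta)$ satisfy $\omega W^{k-1}\subset\Pi$. Then $\varphi_1(f+h;\omega)=0$ for all small $h\in W$.*

*Proof.* On a dense open subset, $Z$ is smooth and the spaces $T_f\Pi$ and $I_f$ form holomorphic vector bundles. We work on this subset. Put $\psi_j(u)=\varphi_{k+j}(f;\operatorname{tr}u)$. If $u\in A^{2j}B^j\Pi$ depends holomorphically on $f\in Z$, and $h\in T_f$, then (1) gives
$$\partial_h\big(\psi_j(u)\big)=\psi_j(\partial_hu)-(k+j)\,\psi_{j+1}(hu).\tag{4}$$
We claim that at every point
$$\psi_j\big(I_f^{2j-1}AB^j\Pi\big)=0\qquad(j\ge1).\tag{5}$$

By (2), $\psi_0$ vanishes identically on $\Pi$. So (4) gives $\psi_1(T_f\Pi)=0$. By the definition of $I_f$, this implies (5) for $j=1$.

Assume (5) for some $j$. Take $u=g_1\cdots g_{2j}w$, where the $g_i$ are local holomorphic sections of $I$ and $w\in B^j\Pi$ is constant. By the Leibniz rule, both $u$ and $\partial_hu$ lie in $I_f^{2j-1}AB^j\Pi$. Thus (4) gives
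$$\psi_{j+1}\big(I_f^{2j}B^j\,T_f\Pi\big)=0 .$$
Since $T_f\Pi\supset I_fAB\Pi$, we obtain (5) for $j+1$.

Now expand
$$\varphi_1(f+h;\omega)=\sum_{i\ge0}(-1)^i\varphi_{i+1}(f;\omega h^i).$$
The terms with $i<k$ vanish by (2). For $i=k-1+j$ with $j\ge1$ we have $\omega h^i\in I_f^{2j}B^j\Pi$, so the term vanishes by (5). ∎

Let $W\subset E$ be a subspace with base locus $V$. We call $W$ *very ample outside $V$* if $Y\setminus V$ is covered by open sets $\{h\ne0\}$, with $h\in W$, on which the functions $h'/h$ for $h'\in W$ define a locally closed embedding into affine space.

The next lemma is a variant of the irreducibility theorems of [OS] and [DF]. It makes no assumption on the dimension of $V$.

**Lemma 4.3.** *Let $W$ be very ample outside its base locus $V$. Let $f\in\mathcal U$ and $0\ne\omega\in H^0(K+\beta)$. If $\varphi_1(f+h;\omega)=0$ for all small $h\in W$, then $\lambda\in H^{2k}(X_f)$ is supported on $V$.*

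*Proof.* We may assume $V\ne Y$. Let $\Lambda=W+\mathbb Cf$, and let $\Omega\subset\mathbb P(\Lambda)$ be the Zariski open set of quasi-smooth hypersurfaces $X_g$ with $g\in f+W$. All of them meet $V$ in the same set $\Delta=X_f\cap V$. The classes supported on $V$ therefore form a constant subsystem $\mathcal K$ of the local system $\mathcal H=\{H^{2k}(X_g)\}$ on $\Omega$.

We first show that $\mathcal H/\mathcal K$ is irreducible or zero. The system $\Lambda$ embeds $Y^\circ=Y\setminus V$ in a projective space. Let $\bar Y$ be the closure of the image. For general $g$, the set $X_g^\circ=X_g\setminus\Delta$ is a dense open subset of a general hyperplane section $\bar X_g$ of $\bar Y$.

The kernel of $H^{2k}(X_g)\to H^{2k}(X_g^\circ)$ is the image of $H_{2k}(\Delta)$. By (I1), $H^{2k}(X_g)$ and $IH^{2k}(\bar X_g)$ have the same image in $H^{2k}(X_g^\circ)$. Likewise $H^{2k}(Y)$ and $IH^{2k}(\bar Y)$ have the same image in $H^{2k}(Y^\circ)$. Hence, over a dense Zariski open set, $\mathcal H/\mathcal K$ is a quotient of $IH^{2k}(\bar X_g)/IH^{2k}(\bar Y)$. The assertion follows from (I2).

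For general $g$, the residue $\alpha_g=\operatorname{Res}(\omega/g)$ is a nonzero class of type $(2k,0)$. It is orthogonal to the ambient classes. It also restricts to zero on $\Delta$, because $\dim\Delta<2k$ forces $F^{2k}H^{2k}(\Delta)=0$. So $\alpha_g$ is orthogonal to $\mathcal K_g$.

Let $\mathcal L\subset\mathcal H$ be the local subsystem generated by $\lambda$. By the hypothesis and analytic continuation, $\alpha_g$ is orthogonal to $\mathcal L_g$. If $\mathcal L\not\subset\mathcal K$, then $\mathcal L+\mathcal K=\mathcal H$, and so $\alpha_g=0$ by Poincaré duality. This contradiction shows that $\mathcal L\subset\mathcal K$. ∎

### 4.2. The support of a Hodge class

Let $S_j$ denote the space of forms of degree $j$ on $\mathbb P^n$.

**Theorem 4.4.** *Let $\eta$ be ample and globally generated, with $n\eta$ very ample. Assume that $\beta-d\eta$ is globally generated, with $d\ge2n+9$. Let $\pi:Y\to\mathbb P^n$ be the finite map given by sections $\ell_0,\dots,\ell_n$ of $\eta$ with no common zero. Put*
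$$t=\lfloor d/4\rfloor,\qquad e=d-3t,\qquad C=(n+1)\binom{n+3}{3}.$$
*For general $f\in Z$ there is a subspace $G\subset S_e$ of codimension at most $Cc$ such that $\lambda$ is supported on the common zero locus of $\pi^*G$.*

*Proof.* Choose sections $\nu_0,\dots,\nu_n$ of $\beta-d\eta$ with no common zero, and let $N$ be their span. In Section 4.1 take $\mathcal R=\mathbb C(Y)$ and
$$A=S_e,\qquad B=H^0((d-2e)\eta)\,N,\qquad \Pi=H^0(K+kd\eta)\,N^k .$$
Condition (3) holds. Define
$$G=\{g\in S_e:\ g\,\nu_i\,(\ell_{j_1}\ell_{j_2}\ell_{j_3})^t\in T_f\ \text{ for all }i,j_1,j_2,j_3\}.$$
There are $C$ multipliers, and each imposes at most $c$ linear conditions on $g$. So $G$ has codimension at most $Cc$.

We have $AB\Pi\subset H^0(K+(kd+3t)\eta)N^{k+1}$. Since $kd>nt$, three applications of Lemma 3.1 give
$$AB\Pi\subset\sum\nu_i\,(\ell_{j_1}\ell_{j_2}\ell_{j_3})^t\,\Pi .$$
Therefore $G\subset I_f$.

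Put $W=G^2B$. Its base locus is the zero locus of $\pi^*G$. As $d-2e\ge n$, the class $(d-2e)\eta$ is very ample, so $W$ is very ample outside its base locus.

The space $H^0(K+d\eta)$ is nonzero, since it contains the pullback of $H^0(\mathbb P^n,K_{\mathbb P^n}(d))$. Any nonzero $\omega\in H^0(K+d\eta)N$ satisfies $\omega W^{k-1}\subset\Pi$. Lemmas 4.2 and 4.3 finish the proof. ∎

**Theorem 4.5.** *Let $Y=\mathbb P_\Sigma$, and assume that all edges of $P$ have lattice length at least $d\ge32\,n\,w_n$. Put $C'=\binom{8n}{n}$. For general $f\in Z$, the class $\lambda$ is supported on a closed set $V$ with the following property. For every vertex $v$, the functions in $\mathbb C[\frac18(P-v)]$ that vanish on $V\cap U_v$ form a subspace of codimension at most $C'c$.*

*Proof.* Let $\mathcal R$ be obtained from $\mathbb C(Y)$ by adjoining the monomials with exponents in $\frac12M$. Let $\operatorname{tr}$ kill the monomials with exponents outside $M$. Take $B=\mathbb C$. Let $A$ and $\Pi$ be spanned by the monomials with exponents in $\frac12P\cap\frac12M$ and in $\operatorname{int}(kP)\cap\frac12M$, respectively. Condition (3) holds.

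Fix a vertex $v$ and put $Q=P-v$. By Lemma 3.3 there is a lattice polytope $R$ with
$$\tfrac{3}{32n}\,Q\ \subset\ R\ \subset\ \tfrac1{8n}\,Q .$$
Choose $b_0,\dots,b_n\in\mathbb C[R]$ as in Lemma 3.2. Let $m_1,\dots,m_{C'}$ be the monomials of degree $7n$ in the $b_i$. They lie in $\mathbb C[\frac78Q]$, so we may define
$$G_v=\{g\in\mathbb C[\tfrac18Q]:\ x^v g\,m_a\in T_f\ \text{ for all }a\}.$$
This subspace has codimension at most $C'c$. We claim that
$$x^{v/2}gz\in I_f\qquad\text{for all }g\in G_v,\ z\in\mathbb C[\tfrac18Q].\tag{6}$$

This element lies in $A$. Put $D=kv+(k-\frac18)Q$. Then
$$D+nR\subset kP,\qquad D+8nR\supset kv+(k+\tfrac58)Q .$$
The exponents occurring in $z\,x^{-v/2}A\Pi$ lie in the interior of $kv+(k+\frac58)Q$, hence in the interior of $D+8nR$. Apply Lemma 3.2 a total of $7n$ times in each coset of $M$ in $\frac12M$, translating $D$ accordingly. This gives
$$z\,x^{-v/2}A\Pi\subset\sum_am_a\Pi .$$
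Multiplying by $x^vg$ proves (6).

Now put
$$W=\sum_v x^v\,G_v^2\,\mathbb C[\tfrac18(P-v)],$$
and let $V$ be its base locus. By (6), $W\subset E\cap I_f^2$. Every element of $G_v$ vanishes on $V\cap U_v$.

The summand of index $v$ vanishes outside $U_v$. Moreover $\mathbb C[\frac18(P-v)]$ generates the coordinate ring of $U_v$, because $d\ge8n$ implies that $\frac18(P-v)$ contains the parallelepiped spanned by the primitive edge vectors at $v$. Using the sections $h=x^vg^2$ with $g\in G_v$, we see that $W$ is very ample outside $V$.

Finally, $P$ has the interior lattice point $v+u_1+\dots+u_n$. It gives a nonzero $\omega\in H^0(K+\beta)$ with $\omega W^{k-1}\subset\Pi$. Apply Lemmas 4.2 and 4.3. ∎

## 5. Components of small codimension

### 5.1. Hypersurfaces containing a subvariety

We treat the two situations together.

- In the setting of Theorem 4.4, let $U=Y$ with the map $\pi$.
- In the setting of Theorem 4.5, let $U=U_v$ with the map $\pi=\pi_v$ to $\mathbb A^n\subset\mathbb P^n$.

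In both cases, for every $y\in U$, the space $E$ contains a subspace $\nu\cdot\pi^*S_d$ with $\nu(y)\ne0$. Here $\nu$ is one of the $\nu_i$ in the first case, and $x^v$ in the second.

An irreducible $V'\subset\mathbb P^n$ of dimension $k$ and degree $\delta$ projects birationally onto a hypersurface of degree $\delta$ in $\mathbb P^{k+1}$. Its Hilbert function therefore satisfies
$$h_{V'}(j)\ \ge\ \sum_{i=0}^{\min(\delta-1,\,j)}\binom{j-i+k}{k}.\tag{7}$$
In particular $h_{V'}(j)\ge\binom{j+k+1}{k+1}$ if $\delta>j$. The same lower bound holds for every variety of dimension greater than $k$.

Let $N_\delta\subset E$ be the set of sections vanishing on some irreducible closed subvariety $V\subset U$ of dimension $k$ such that $\overline{\pi(V)}$ has degree $\delta$. In the first case, let $N_1'\subset N_1$ be defined by the further condition that $V\to\pi(V)$ is not birational. These sets are constructible. Put
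$$b=\binom{d+k}{k},\qquad d_0=4^{k+2}(k+2)^5 .$$

**Proposition 5.1.** *Let $d\ge d_0$.*

1. *The sets $N_\delta$ with $2\le\delta\le d/4+3$, and the set $N_1'$, have codimension greater than $\frac32b$.*
2. *$\operatorname{codim}N_1\ge b-(k+1)^2$, and equality implies $(Y,\beta)=(\mathbb P^n,\mathcal O(d))$.*

*Proof.* Consider an irreducible family of irreducible $k$-dimensional subvarieties $V'\subset\mathbb P^n$ of degree $\delta$. Choose coordinates such that $(x_0:\dots:x_k)$ is a finite morphism on the general member. For each of the $k+1$ remaining coordinates $x_j$, the image of $V'$ under $(x_0:\dots:x_k:x_j)$ is a hypersurface of degree at most $\delta$ in $\mathbb P^{k+1}$. The cones over these hypersurfaces meet in dimension $k$, so they determine $V'$ up to finitely many choices. The family thus has dimension at most
$$(k+1)\Big(\binom{\delta+k+1}{k+1}-1\Big)=(k+1)\sum_{i=0}^{\delta-1}\binom{i+1+k}{k}.$$
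Finitely many $V$ lie over each $V'$, and each imposes at least $h_{V'}(d)$ conditions on $E$. By (7), for $\delta\le d$,
$$\operatorname{codim}N_\delta\ \ge\ \sum_{i=0}^{\delta-1}\Big[\binom{d-i+k}{k}-(k+1)\binom{i+1+k}{k}\Big].\tag{8}$$

(1) If $d\ge3i+k+2$, the first binomial in the bracket is at least $2^k$ times the second, so the bracket is nonnegative. This covers all $i\le d/4+2$. The brackets for $i=0$ and $i=1$ add up to
$$b+\frac{d}{d+k}\,b-\frac{(k+1)^2(k+4)}2\ >\ \frac32b .$$

For $N_1'$, the function field of $V$ is a proper extension of that of the linear space $\pi(V)$. As $n\eta$ is very ample, there is a section $z\in H^0(n\eta)$ for which the sum $S_d|_V+zS_{d-n}|_V$ is direct. Hence
$$\operatorname{codim}N_1'\ \ge\ b+\binom{d-n+k}{k}-(k+1)^2\ \ge\ \Big(2-\frac{nk}{d}\Big)b-(k+1)^2\ >\ \frac32b .$$

(2) The inequality is (8) for $\delta=1$. Suppose that equality holds. The Grassmannian of $k$-planes in $\mathbb P^n$ has dimension $(k+1)^2$. So, for a general $k$-plane $L$, some component of $\pi^{-1}(L)$ imposes exactly $b$ conditions on $E$. By Bertini's theorem $\pi^{-1}(L)$ is irreducible. Thus every $s\in E$ agrees on $\pi^{-1}(L)$ with an element of $\nu\cdot\pi^*S_d$.

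Since $\beta$ is very ample, $\pi$ must be birational. Then $s/\nu$ is a rational section of $\mathcal O_{\mathbb P^n}(d)$ with no pole on a general $k$-plane, so it has no pole at all. Therefore $E=\nu\cdot\pi^*S_d$, and $|\beta|$ embeds $Y$ as the $d$-th Veronese variety. ∎

### 5.2. The codimension of the Noether–Lefschetz components

**Theorem 5.2.** *Let $\eta$ be ample and globally generated on the projective orbifold $Y$, with $n\eta$ very ample. Let $\beta-d\eta$ be globally generated, with $d\ge d_0$. Then $c\ge b-(k+1)^2$, and equality implies $(Y,\beta)=(\mathbb P^n,\mathcal O(d))$. If $c\le\frac32b$, then for general $f\in Z$ the class $\lambda$ is a linear combination of classes of $k$-planes in $X_f$ and an ambient class.*

*Proof.* We may assume $c\le\frac32b$. Take $e$, $C$ and $G$ from Theorem 4.4. We have $d/4\le e\le d/4+3$ and $d\ge6\cdot4^k(k+1)C$. Hence
$$\binom{e+k+1}{k+1}\ >\ \frac{d}{4(k+1)}\cdot\frac{b}{4^k}\ \ge\ \frac32Cb\ \ge\ \operatorname{codim}G .\tag{9}$$
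A subvariety $V'$ of the zero locus of $G$ has $h_{V'}(e)\le\operatorname{codim}G$. By (9) and the remarks after (7), this zero locus has dimension at most $k$, and its $k$-dimensional components have degree at most $e$.

Theorem 4.4 now expresses $\lambda$, modulo an ambient class, as a linear combination of irreducible $k$-dimensional subvarieties $V_i\subset X_f$ with $\deg\pi(V_i)\le e$. There is at least one $V_i$, since $\lambda$ is a nonzero vanishing class.

By Proposition 5.1(1), a general $f\in Z$ lies in none of the sets $N_1',N_2,\dots,N_e$. So each $V_i$ maps birationally onto a linear space, which means that $\eta^k\cdot V_i=1$. In particular a dense open subset of $Z$ lies in $N_1$. Proposition 5.1(2) gives the remaining assertions. ∎

**Theorem 5.3.** *There are effective constants $d_1$ and $C_1$, depending only on $k$, such that the following hold when $Y=\mathbb P_\Sigma$ and all edges of $P$ have lattice length at least $d\ge d_1$.*

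1. *$c\ge b-(k+1)^2$, and equality implies $(Y,\beta)=(\mathbb P^n,\mathcal O(d))$.*
2. *$c\ge\mu_k/C_1$.*
3. *If $c<\mu_{k+1}/C_1$, then $\lambda$ is algebraic for general $f\in Z$.*

*Proof.* Take $d_1\ge\max(d_0,32nw_n)$ so large that, with $e=\lfloor d/8\rfloor$,
$$\binom{e+k+1}{k+1}>\frac32C'b\qquad\text{for all }d\ge d_1 .$$
This is possible because the left side grows like $d^{k+1}$ and the right side like $d^k$. Let $V$ be the support given by Theorem 4.5.

(1) Assume $c\le\frac32b$. The space $\mathbb C[\frac18(P-v)]$ contains $\pi_v^*S_e$. So the closure of $\pi_v(V\cap U_v)$ has Hilbert function at most $C'c$ in degree $e$. As in the previous proof, $\dim V\le k$, and a general $f\in Z$ lies in the set $N_1$ attached to one of the finitely many vertices. Apply Proposition 5.1(2).

(2) and (3). Suppose that $V$ has a component $V_0$ of dimension at least $m$, where $m\in\{k,k+1\}$. Choose $v$ such that $V_0$ meets $U_v$. Since $\pi_v$ is finite, some $m$ of the monomials $x^{u_i}$ are algebraically independent on $V_0$. Let $\Phi$ be the $m$-dimensional face of $P-v$ containing the corresponding edges.

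The semigroup ring of the cone over $\Phi$ is a domain, integral over the polynomial ring in these $m$ monomials. It therefore injects into the coordinate ring of $V_0\cap U_v$. By Theorem 4.5,
$$C'c\ \ge\ \#\big(\tfrac18\Phi\cap M\big).$$

The polytope $\frac1{16}\Phi$ has lattice width at least $d/16\ge w_n$ in its span, so all its translates there contain lattice points. Thus $-\frac1{16}\Phi$ contains a measurable fundamental domain $\mathcal D$ of the lattice in that span. The translates of $\mathcal D$ by the points of $\frac18\Phi\cap M$ cover $\frac1{16}\Phi$. Consequently
$$C'c\ \ge\ \operatorname{vol}\big(\tfrac1{16}\Phi\big)\ \ge\ \frac{\mu_m}{16^m\,m!}.$$

Put $C_1=16^{k+1}(k+1)!\,C'$. Since $\lambda\ne0$, we have $\dim V\ge k$, and (2) follows.

If $c<\mu_{k+1}/C_1$, then $\dim V\le k$. So $\lambda$ is a combination of classes of subvarieties and an ambient class. The cohomology of $\mathbb P_\Sigma$ is spanned by algebraic classes, and the coefficients may be taken rational because $\lambda$ is rational. This proves (3). ∎

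### 5.3. Examples

**Example 5.4.** Let $Y=\mathbb P^{2k+1}$. The smooth hypersurfaces of degree $d$ containing a $k$-plane form a family of codimension $\binom{d+k}{k}-(k+1)^2$, and the class of the plane is not ambient (see [O1]). So the bounds in Theorems 5.2 and 5.3(1) are attained.

**Example 5.5.** Let $\mathbb P_\Sigma$ be a simplicial toric threefold whose anticanonical class $\beta_0$ is Cartier and nef. This includes all the examples of [BG]. Let $\beta=\beta_0+m\eta$, with $\eta$ any ample Cartier class.

Theorem 5.2 applies with $d=m$ for all $m\ge15552$. Every component of codimension at most $\frac32(m+1)$ then consists of surfaces containing a line. In particular this holds for the components of codimension $m+1$, the value found in [BG] and [LaM]. This settles the question left open in [BG] in a range of degrees that is the same for all such threefolds.

**Example 5.6.** Let $Y=\mathbb P[a_0,\dots,a_n]$ with pairwise coprime weights. The ample generator $\beta$ of $\operatorname{Pic}(Y)$ has degrees $\prod_{l\ne i,j}a_l$ on the invariant curves. When the weights are large, Theorem 5.3 applies to $|\beta|$ itself. Results about high multiples of an ample class say nothing about this linear system.
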